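\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Stokes operator in a curved thin domain]{The Stokes operator in a curved thin domain: uniform $L^p$ estimates for arbitrary friction and geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Stokes operator under Navier's boundary conditions in a domain of thickness of order $\e$ around a closed hypersurface. Miura obtained $L^2$ estimates independent of $\e$ when the friction is $O(\e)$ and a nondegeneracy condition holds. We prove resolvent estimates, maximal regularity, the equivalence of the graph norm with the $W^{2,p}$-norm, and a square root estimate for all $1<p<\infty$. The constants are uniform in $\e$ and in the friction coefficients, from perfect slip to no slip, and nothing is assumed about the symmetries of the hypersurface. We also find necessary and sufficient conditions for the norm equivalence without a lower order term, and the exact order of the best constant in the difference estimate for the Stokes and Laplace operators.
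\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main results}
Fix a closed connected $C^4$ hypersurface $\Gamma\subset\R^d$, $d\geq3$, with unit outward normal $n$, and $g_0,g_1\in C^3(\Gamma)$ with $g:=g_1-g_0>0$. For small $\e>0$ put
\[
\Omega_\e:=\{y+rn(y)\mid y\in\Gamma,\ \e g_0(y)<r<\e g_1(y)\}.
\]
Its boundary $\Gamma_\e$ consists of the two walls $\Gamma_\e^i=\{r=\e g_i\}$, $i=0,1$. Let $n_\e$ be the unit outward normal of $\Gamma_\e$, $P_\e:=I-n_\e\otimes n_\e$, and $D(u):=(\nabla u+\nabla u^T)/2$. With the viscosity normalized to one, we study the problem
\begin{gather}
\lambda u-\Delta u+\nabla q=f,\quad \dv u=0\quad\text{in }\Omega_\e,\label{E:Res}\\
u\cdot n_\e=0,\quad 2P_\e D(u)n_\e+\gamma_iu=0\quad\text{on }\Gamma_\e^i,\ i=0,1,\label{E:BC}
\end{gather}
and the associated Stokes operator $A$. The friction coefficients are constants $\gamma_0,\gamma_1\in[0,\infty]$, where $\gamma_i=\infty$ means $u=0$ on $\Gamma^i_\e$. We set
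\[
\gamma:=\gamma_0+\gamma_1,\qquad \kappa:=\min\{\gamma/\e,\ \e^{-2}\}.
\]
Let $\mathcal K_g(\Gamma)$ be the space of Killing fields $v$ on $\Gamma$ with $v\cdot\nabla_\Gamma g=0$, and let $k_g$ be its dimension.

For $d=3$, $\Gamma\in C^5$, and $g_i\in C^4$, Miura \cite{M1} proved
\begin{gather}
C^{-1}\|u\|_{H^k(\Omega_\e)}\leq\|A^{k/2}u\|_{L^2(\Omega_\e)}\leq C\|u\|_{H^k(\Omega_\e)},\quad k=1,2,\label{E:M1}\\
\|Au+\Delta u\|_{L^2(\Omega_\e)}\leq C\|u\|_{H^1(\Omega_\e)}\label{E:M2}
\end{gather}
with $C$ independent of $\e$. He assumed $\gamma\leq C\e$ and one of three further conditions: (A1) $\gamma\geq c\e$; (A2) $k_g=0$; (A3) $\gamma=0$ and every field in $\mathcal K_g(\Gamma)$ extends to an infinitesimal rigid displacement tangent to all the $\Gamma_\e$. In the last case $u$ is taken orthogonal to these displacements.

We remove both assumptions and treat every exponent $1<p<\infty$. In particular,
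\[
C^{-1}\|u\|_{W^{2,p}(\Omega_\e)}\leq\|Au\|_{L^p(\Omega_\e)}+\|u\|_{L^p(\Omega_\e)}\leq C\|u\|_{W^{2,p}(\Omega_\e)}
\]
holds with one constant for all small $\e$ and all $\gamma_0,\gamma_1\in[0,\infty]$. The resolvent estimate, maximal regularity, and the $H^\infty$-calculus of $1+A$ are equally uniform. The lower order term can always be dropped on the complement of the first $k_g$ eigenfunctions. It can be dropped on the whole domain exactly when (A1) or (A2) holds. Finally, \eqref{E:M2} and its $L^p$ version are uniform exactly when $\gamma=O(\e)$ if $g$ is not constant, and exactly when $\gamma=O(1)$ if $g$ is constant.

\subsection{Ideas of the proofs}
In \cite{M1} the $H^2$ estimate is deduced from \eqref{E:M2}, which is not uniform for larger friction. We start instead from a resolvent estimate in a flat layer that is uniform in the thickness and the friction. Perfect slip is treated by reflection. Weak friction is a small perturbation of perfect slip once $\lambda$ is replaced by $\lambda+\kappa$. Strong friction is reduced to weak friction through the Dirichlet-to-Neumann matrix of the layer. The numerical range of this matrix lies in a convex sector containing the positive axis, so friction of any size preserves the bound for its inverse.

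A Piola transform carries the estimate to $\Omega_\e$ without changing the friction coefficients. The localization errors are controlled by the $L^2$ theory for $p>2$ and by duality for $p<2$. The geometry of $\Gamma$ then matters only through the lowest eigenvalues.

\subsection{Literature overview}
Estimates like \eqref{E:M1} and \eqref{E:M2} for flat thin domains are due to Iftimie, Raugel, and Sell \cite{IRS} and Hoang \cite{Ho}. Miura's estimates were applied, under the same assumptions, to the Navier--Stokes equations in \cite{M2,M3,M4}. Lewicka and M\"uller \cite{LM} identified $\mathcal K_g(\Gamma)$ as the obstruction to a uniform Korn inequality. Recently Wang and Braunstein \cite{WB} proved $L^2$ resolvent and spectral convergence for shells around surfaces of revolution with stress-free or vorticity-free walls. These works use the $L^2$ framework.

For a fixed domain, the $L^p$ theory is developed in \cite{AS,AW} for a layer with no slip and in \cite{Sa,SS,Ku} for Navier's conditions. The dependence on the friction in a fixed bounded domain is studied in \cite{AACG,AEG}. These results do not control the constants as a curved domain becomes thin.

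We borrow several ideas. The cancellation between the two walls in Lemma \ref{L:Korn} and the first order representation in Section \ref{SS:Diff} follow \cite{Ho,M1}. Localization is used in the manner of \cite{FS,SS}. The $H^\infty$-calculus is obtained by the comparison method of Kunstmann and Weis \cite{KW}. In Section \ref{SS:Spec} we use the extension of Killing fields from \cite{LM}, and the bound $\mu_{k_g+1}\geq c$ there is a form of the Korn inequality of \cite{LM,M1}.

\subsection{Organization of this paper}
Section \ref{S:Main} states the results. Sections \ref{S:Pre} and \ref{S:Fund} collect notation and basic inequalities. The a priori estimates are derived in Section \ref{S:Flat} for a layer and in Section \ref{S:Apri} for $\Omega_\e$. Section \ref{S:Proof} completes the proofs.

\section{Main results}\label{S:Main}
Unless otherwise stated, every assertion about $\Omega_\e$ holds for all $\e\in(0,\e_0]$ and all $\gamma_0,\gamma_1\in[0,\infty]$. The positive constants $\e_0,c,C$ depend only on $\Gamma,g_0,g_1$ and on the exponents and angles in the assertion. We write $X\simeq Y$ for $cY\leq X\leq CY$. Integrals over $\Omega_\e$ are normalized:
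\[
(u,v):=\frac1\e\int_{\Omega_\e}u\cdot\bar v,\qquad \|u\|_p^p:=\frac1\e\int_{\Omega_\e}|u|^p,\qquad \|u\|_{k,p}:=\sum_{j\leq k}\|\nabla^ju\|_p.
\]
We also put $[u]_p:=\|u\|_{1,p}+\kappa^{1/2}\|u\|_p$.

Always $1<p<\infty$ and $p'=p/(p-1)$. Let $\PP$ be the Helmholtz--Leray projection onto $L^p_\sigma=L^p_\sigma(\Omega_\e)$ and $\QQ:=I-\PP$. The Stokes operator on $L^p_\sigma$ is
\[
Au:=-\PP\Delta u,\qquad D(A):=\{u\in W^{2,p}\cap L^p_\sigma\mid u\text{ satisfies \eqref{E:BC}}\}.
\]
For $0<\theta<\pi$ let $\Sigma_\theta:=\{\lambda\neq0\mid|\arg\lambda|<\theta\}$. We say that an estimate \emph{holds for families} if it holds, with a constant independent of $N$, for $N$-tuples $(\lambda_j,f_j,u_j,q_j)_{j\leq N}$. Here $|u|=(\sum_j|u_j|^2)^{1/2}$, and functions of $\lambda$ act diagonally.

\begin{theorem}\label{T:Res}
For $\lambda\in\Sigma_\theta$ and $f\in L^p(\Omega_\e)^d$, the problem \eqref{E:Res}--\eqref{E:BC} has a unique solution $(u,\nabla q)\in W^{2,p}\times L^p$. With $\Lambda:=1+|\lambda|+\kappa$ it satisfies
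\begin{gather}
\|(|\lambda|+\kappa)u\|_p\leq C\|f\|_p,\label{E:R1}\\
\|\Lambda u\|_p+\|\Lambda^{1/2}\nabla u\|_p+\|\nabla^2u\|_p+\|\nabla q\|_p\leq C(\|f\|_p+\|u\|_p).\label{E:R2}
\end{gather}
Both estimates hold for families, and \eqref{E:R2} also holds for solutions with $\lambda=0$. Moreover, $\|\PP f\|_p\leq C\|f\|_p$.
\end{theorem}

\begin{corollary}
Let $1<r<\infty$. The solution of $\partial_tu+Au=f$, $u(0)=0$ satisfies
\[
\|\partial_tu\|_{L^r(0,\infty;L^p_\sigma)}+\|Au\|_{L^r(0,\infty;L^p_\sigma)}\leq C\|f\|_{L^r(0,\infty;L^p_\sigma)}.
\]
\end{corollary}

\begin{proof}
For families, \eqref{E:R1} says that $\{\lambda(\lambda+A)^{-1}\mid\lambda\in\Sigma_{3\pi/4}\}$ has a uniform $\mathcal R$-bound. Weis's theorem \cite{We} gives maximal regularity with a constant depending only on this bound, on $r$, and on the UMD constant of $L^p$.
\end{proof}

\begin{theorem}\label{T:Norm}
For every $\theta\in(0,\pi)$ and every bounded holomorphic $F$ on $\Sigma_\theta$,
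\begin{equation}\label{E:Hinf}
\|F(1+A)u\|_p\leq C\sup|F|\,\|u\|_p,\quad u\in L^p_\sigma.
\end{equation}
Furthermore,
\begin{alignat}{2}
\|u\|_{2,p}&\simeq\|Au\|_p+\|u\|_p,&\quad&u\in D(A),\label{E:N2}\\
[u]_p&\leq C(\|A^{1/2}u\|_p+\|u\|_p),&&u\in D(A^{1/2}).\label{E:N1}
\end{alignat}
The reverse of \eqref{E:N1} holds if $\gamma_0,\gamma_1\in[0,1/\e]\cup\{\infty\}$.
\end{theorem}

Let $0\leq\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $A$ on $L^2_\sigma$, with real orthonormal eigenfunctions $\varphi_j$.

\begin{theorem}\label{T:Spec}
We have
\begin{equation}\label{E:Eig}
c\kappa\leq\mu_j\leq C(\kappa+\e^2)\quad(1\leq j\leq k_g),\qquad \mu_{k_g+1}\simeq1+\kappa.
\end{equation}
If $0\leq l\leq k_g$, $\mu_{l+1}>0$, and $k=1,2$, then
\begin{equation}\label{E:Hom}
\|u\|_{k,p}\leq C(1+\mu_{l+1}^{-1})^{k/2}\|A^{k/2}u\|_p
\end{equation}
for all $u\in D(A^{k/2})$ orthogonal to $\varphi_1,\dots,\varphi_l$.
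\end{theorem}

\begin{theorem}\label{T:Diff}
Let $\gamma<\infty$, and let $K$ be the least constant such that $\|Au+\Delta u\|_p\leq K\|u\|_{1,p}$ on $D(A)$. Then
\[
1+K\simeq\begin{cases}1+\gamma/\e&\text{if $g$ is not constant},\\ 1+\gamma&\text{if $g$ is constant}.\end{cases}
\]
\end{theorem}

\begin{remark}
The choice $u=\varphi_{l+1}$ shows that the best constant in \eqref{E:Hom} is at least $\mu_{l+1}^{-k/2}$. Hence \eqref{E:Eig} decides when $\|u\|_{k,p}\leq C\|A^{k/2}u\|_p$ is uniform as $\e\to0$.
\begin{itemize}
\item On the $A$-invariant complement of $\varphi_1,\dots,\varphi_{k_g}$ it is always uniform.
\item On all of $D(A^{k/2})$ it is uniform if and only if $k_g=0$ or $\liminf\gamma/\e>0$.
\item Let $\gamma=0$. On $(\ker A)^\perp$ it is uniform if $\dim\ker A=k_g$, as happens under (A3). Otherwise the constant is at least $c\e^{-k}$.
\end{itemize}
Thus \eqref{E:M1} and \eqref{E:M2} are contained in the case $d=3$, $p=2$, $\kappa\leq C$. We do not determine the exact order of $\mu_1,\dots,\mu_{k_g}$ when $\gamma=o(\e^3)$, and these criteria do not require it.
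\end{remark}

\section{Preliminaries}\label{S:Pre}

\subsection{Closed hypersurface}
We use the convention $(\nabla u)_{ij}=\partial_iu_j$. Let $P:=I-n\otimes n$, $W:=-\nabla_\Gamma n$, and let $D_\Gamma(v)$ be the symmetric part of $P(\nabla_\Gamma v)P$. A Killing field is a tangential $H^1$ field with $D_\Gamma(v)=0$. Such fields form a finite-dimensional space. They are of class $C^2$: in coordinates $\partial_iv_j+\partial_jv_i=2\Gamma_{ij}^kv_k$, and each second derivative of $v$ is a combination of first derivatives of the left-hand sides, so one can bootstrap.

In a chart with volume density $\sigma$, the field $\sigma^{-1}(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ is solenoidal for every $\psi\in C_c^\infty$. Hence the solenoidal $C^2$ tangential fields form an infinite-dimensional space. If $g$ is not constant, one of them satisfies $v\cdot\nabla_\Gamma g\not\equiv0$.

\subsection{Curved thin domain}
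We identify $\Omega_\e$ with $\Gamma\times(0,\e)$ through
\[
\Psi(y,z):=y+rn(y),\qquad r=\e g_0(y)+zg(y).
\]
Both $\Psi$ and $\Psi^{-1}$ are bounded in $C^3$ uniformly in $\e$. The Jacobian $J=g\det(I-rW)$ satisfies $\|J(\cdot,z)-g\|_{C^2(\Gamma)}\leq C\e$. Functions on $\Gamma$ are regarded as functions on $\Omega_\e$ independent of $z$, and $Mw:=\e^{-1}\int_0^\e w\,dz$. The field $m:=\nabla z/|\nabla z|$ is uniformly bounded in $C^2$, and
\begin{equation}\label{E:m}
m=n+O(\e),\qquad|\nabla z|=g^{-1}+O(\e),\qquad n_\e=(-1)^{i+1}m\ \text{ on }\Gamma_\e^i.
\end{equation}
The Piola transform of a vector field $X=(X',X_z)$ on $\Gamma\times(0,\e)$ is $\mathcal TX:=J^{-1}d\Psi(X)$. The maps $\mathcal T^{\pm1}$ are uniformly bounded on $W^{k,p}$ and $C^k$ for $k\leq2$. We have
\[
\dv\mathcal TX=J^{-1}(\dv_\Gamma X'+\partial_zX_z),
\]
and $\mathcal TX\cdot n_\e=0$ exactly when $X_z=0$ on the walls.

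On $V:=\{u\in H^1\cap L^2_\sigma\mid u=0\text{ on }\Gamma^i_\e\text{ if }\gamma_i=\infty\}$ we consider the form
\[
a(u,\phi):=2(D(u),D(\phi))+\sum_{\gamma_i<\infty}\frac{\gamma_i}{\e}\int_{\Gamma_\e^i}u\cdot\bar\phi.
\]

\subsection{Quoted results}
We use the following known facts.
\begin{itemize}
\item[(F1)] Fix $\e$ and $\gamma_i$. If $p\geq2$, $f\in L^p$, and $u\in V$ satisfies $\lambda(u,\phi)+a(u,\phi)=(f,\phi)$ on $V$, then $u\in W^{2,p}$ solves \eqref{E:Res}--\eqref{E:BC} with some $q\in W^{1,p}$. This is local regularity at each wall; see \cite{SS,AACG} for finite friction and \cite{Ga} for no slip. In particular, $A$ on $L^2_\sigma$ is the self-adjoint operator of $a$, and $\varphi_j\in W^{2,p}$ for all $p$.
\item[(F2)] A matrix symbol with $|\xi|^{|\alpha|}|\partial^\alpha\mathsf m(\xi)|\leq C_\alpha$ for all $\alpha$ (a Mikhlin symbol) is an $L^p$ multiplier, with a bound independent of the size of the matrix. By transference, this also holds on $\R^{d-1}\times(\R/2\Z)$. Bounded operators on $L^p$ extend boundedly to $L^p(\ell^2)$. See \cite{HNVW}.
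\item[(F3)] On a bounded Lipschitz domain, Bogovskii's operator is a right inverse of the divergence on functions of mean zero. For all $p$ it is bounded from $L^p$ to $W_0^{1,p}$ and from $W^{1,p}_0$ to $W_0^{2,p}$ \cite{Ga}.
\item[(F4)] If $\|s(s+S)^{-1}\|\leq C_0$ for $s>0$, then $\|(s+S)^{1/2}u\|\simeq\|S^{1/2}u\|+s^{1/2}\|u\|$. If $S$ is also invertible, then $\|S^{-1/2}\|\leq C\|S^{-1}\|^{1/2}$. The constants depend only on $C_0$ \cite{Ha}.
\item[(F5)] If $L$ is positive and self-adjoint and $e^{-tL}$ is contractive on every $L^r$, $1\leq r\leq\infty$, then $\|F(L)\|_{L^p\to L^p}\leq C_p\sup|F|$ for bounded holomorphic $F$ on $\Sigma_{3\pi/4}$ \cite{Co}.
\end{itemize}

\section{Fundamental inequalities}\label{S:Fund}

\begin{lemma}
For $w\in W^{1,p}(\Omega_\e)$ and $i=0,1$ we have $\|w-Mw\|_p\leq C\e\|\partial_zw\|_p$ and
\begin{equation}\label{E:Tr}
\|w\|_p+\e\|\partial_zw\|_p\simeq\|w\|_{L^p(\Gamma^i_\e)}+\e\|\partial_zw\|_p.
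\end{equation}
For $p\geq2$ and $\delta>0$,
\begin{equation}\label{E:Ehr}
\|w\|_p\leq(\delta+C\e)\|\nabla w\|_p+C_\delta\|w\|_2.
\end{equation}
These inequalities hold for families.
\end{lemma}

\begin{proof}
The first two follow by integrating $\partial_zw$ in $z$. For \eqref{E:Ehr}, apply the first one to the scalar function $|w|$. Then apply to $M|w|$ Ehrling's inequality for the compact embedding $W^{1,p}(\Gamma)\subset L^p(\Gamma)$.
\end{proof}

\begin{lemma}\label{L:Korn}
For $u\in V$ and $f\in H^1(\Omega_\e)^d$,
\begin{gather}
\|u\|_{1,2}^2\leq C(a(u,u)+\|u\|_2^2),\qquad\kappa\|u\|_2^2\leq Ca(u,u),\label{E:Coer}\\
\|\PP f\|_{1,2}\leq C\|f\|_{1,2}.\label{E:PH1}
\end{gather}
If $\gamma_0,\gamma_1\in[0,1/\e]\cup\{\infty\}$, or if $\phi=0$ on $\Gamma_\e$, then
\begin{equation}\label{E:Form}
|a(u,\phi)|\leq C[u]_p[\phi]_{p'},\qquad u\in W^{1,p},\ \phi\in W^{1,p'}.
\end{equation}
\end{lemma}

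\begin{proof}
Let $u$ be a real $C^2$ field tangent to $\Gamma_\e$. On $\Gamma_\e$ we have $(u\cdot\nabla)u\cdot n_\e=-(m\cdot n_\e)\,u\cdot(u\cdot\nabla)m$. Integration by parts therefore gives
\[
\int_{\Omega_\e}\bigl\{\nabla u:\nabla u^T-(\dv u)^2\bigr\}=-\int_{\Omega_\e}\dv\bigl[\{u\cdot(u\cdot\nabla)m\}m\bigr].
\]
By approximating $\mathcal T^{-1}u$, this extends to tangential $H^1$ fields. For $u\in H^1\cap L_\sigma^2$ we get $|(\nabla u,\nabla u^T)|\leq C\|u\|_2\|u\|_{1,2}$, and so
\[
\|\nabla u\|_2^2\leq\|\nabla u\pm\nabla u^T\|_2^2+C\|u\|_2^2.
\]
The plus sign gives the first part of \eqref{E:Coer}. The minus sign gives \eqref{E:PH1}, because $\QQ f$ is a gradient and lies in $H^1$ by regularity for the Neumann problem.

Using \eqref{E:Tr} on a wall with $\gamma_i\geq\gamma/2$, and $\kappa\e^2\leq1$, we find
\[
\kappa\|u\|_2^2\leq Ca(u,u)+C\kappa\e^2\|\nabla u\|_2^2\leq Ca(u,u)+C\e^2\kappa\|u\|_2^2.
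\]
The last term is absorbed for small $\e$. Finally, \eqref{E:Form} follows from \eqref{E:Tr}, since $\gamma_i\leq1/\e$ implies $\gamma_i/\e\leq\kappa$.
\end{proof}

We lift a tangential field $v$ on $\Gamma$ by $\mathcal Ev:=\mathcal T(\zeta(z/\e)v,0)$, where $\zeta\equiv1$ if $\e\gamma\leq1$ and $\zeta(s)=6s(1-s)$ otherwise. Then $\int_0^1\zeta=1$, the bound \eqref{E:Form} always applies to $\phi=\mathcal Ev$, and
\begin{equation}\label{E:Lift}
\|\mathcal Ev\|_p\simeq\|v\|_{L^p(\Gamma)},\qquad[\mathcal Ev]_p\leq C(1+\kappa)^{1/2}\|v\|_{W^{1,p}(\Gamma)}.
\end{equation}

\begin{lemma}\label{L:Layer}
For $v\in H^1\cap L^2_\sigma$ and $0<\delta\leq\e/2$ there is $v_\delta\in H_0^1\cap L^2_\sigma$ with
\[
\|v-v_\delta\|_2+\delta\|v_\delta\|_{1,2}\leq C\delta\|v\|_{1,2}+C\delta^{1/2}\bigl(\e^{-1}\|v\|_2^2+\|v\|_2\|v\|_{1,2}\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $v=\mathcal TX$ and $Y:=\int_0^zX'\,dz$, so that $\dv_\Gamma Y=-X_z$. Let $\chi(z)$ be a cutoff at scale $\delta$, supported in $[0,\delta)$ and equal to one near $0$. Then $Z:=\chi X+((\partial_z\chi)Y,0)$ is solenoidal and equals $X$ near $z=0$. Also
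\[
\|Z\|_2+\delta\|Z\|_{1,2}\leq C\delta\|X\|_{1,2}+C\|1_{\{z<\delta\}}X\|_2.
\]
We bound the last term by means of $\sup_z|X|^2\leq\int_0^\e(\e^{-1}|X|^2+2|X||\partial_zX|)\,dz$. Subtracting from $v$ the field $\mathcal TZ$ and its analogue at $z=\e$ gives $v_\delta$.
\end{proof}

\section{Uniform resolvent estimate on a flat layer}\label{S:Flat}
Let $S=\R^{d-1}\times(0,h)$, $x=(x',x_d)$, and $u=(u',u_d)$. In this section $\|\cdot\|$ is the norm of $L^p(S)$ and $\mathcal X^k:=W^{k,p}(S)\cap H^k(S)$. For $\lambda\in\Sigma_\theta$, finite $\gamma_i\geq0$, $f\in\mathcal X^0$, and $b\in\mathcal X^1$ consider
\begin{equation}\label{E:Flat}
\left\{\begin{aligned}
&\lambda u-\Delta u+\nabla q=f\ \text{ in }S,\qquad u_d=0\ \text{ on }\partial S,\\
&\partial_du'=b+\gamma_0u'\ \text{ at }x_d=0,\qquad\partial_du'=b-\gamma_1u'\ \text{ at }x_d=h.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{L:Flat}
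Let $(u,\nabla q)\in\mathcal X^2\times\mathcal X^0$ solve \eqref{E:Flat}. Let $H\in\mathcal X^0$ satisfy $\int_S(u-H)\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\R^d)$. With $\Lambda:=|\lambda|+\min\{\gamma/h,h^{-2}\}$ we have
\begin{multline*}
\|\Lambda u\|+\|\Lambda^{1/2}\nabla u\|+\|\nabla^2u\|+\|\nabla q\|\\
\leq C\bigl(\|f\|+\|\nabla b\|+\|\Lambda^{1/2}b\|+\|\nabla\dv u\|+\|\Lambda H\|\bigr).
\end{multline*}
This holds for families, and $C$ depends only on $d,p,\theta$.
\end{lemma}

\begin{proof}
By scaling we may take $h=1$.

\emph{Step 1: $\gamma=0$.} Reflect across the walls to $\R^{d-1}\times(\R/2\Z)$. We extend $q$ and the first $d-1$ components of $u,f,H$ evenly, and the last components oddly. Let $b^o$ be the odd extension of $b$ and $(\partial_db)^e$ the even extension of $\partial_db$. Since $\partial_du'-b^o$ has no jump,
\begin{equation}\label{E:Refl}
\lambda u-\Delta u+\nabla q=G:=f+\bigl((\partial_db)^e-\partial_db^o,0\bigr)
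\end{equation}
in distributions. With $\QQ_0:=\nabla\Delta^{-1}\dv$ we have $\QQ_0u=\QQ_0H$, and therefore
\begin{align*}
u&=(\lambda-\Delta)^{-1}(I-\QQ_0)G+(\lambda-\Delta)^{-1}(\lambda\QQ_0H-\nabla\dv u),\\
\nabla q&=\QQ_0G-\lambda\QQ_0H+\nabla\dv u.
\end{align*}
The operators $\nabla^2\Delta^{-1}$ and $|\lambda|^{1-k/2}\nabla^k(\lambda-\Delta)^{-1}$, $k=0,1,2$, have Mikhlin symbols uniformly in $\lambda$. Moreover $\QQ_0(\partial_db^o,0)=\nabla\partial_d\Delta^{-1}\dv'b^o$, and $\nabla'$ commutes with the reflection. Thus (F2) gives, also for families,
\begin{multline}\label{E:Step1}
\|\lambda u\|+\||\lambda|^{1/2}\nabla u\|+\|\nabla'\nabla u\|+\|\nabla q\|\\
\leq C\bigl(\|f+(\partial_db,0)\|+\|\nabla'b\|+\||\lambda|^{1/2}b\|+\|\nabla\dv u\|+\|\lambda H\|\bigr).
\end{multline}

Conversely, given $f$ and $b$, the formulas $u=(\lambda-\Delta)^{-1}(I-\QQ_0)G$ and $\nabla q=\QQ_0G$ define a solenoidal solution in $\mathcal X^2\times\mathcal X^0$. Indeed, \eqref{E:Refl} and the multiplier bounds show that $\partial_d(\partial_du'-b^o)$ and $\partial_d^2u_d$ lie in $L^p\cap L^2$ across the walls. Hence the odd functions $\partial_du'-b^o$ and $u_d$ vanish there.

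\emph{Step 2: $\gamma\leq\gamma_*$,} where $\gamma_*\in(0,1)$ will be chosen small. Here $\Lambda=|\lambda|+\gamma\simeq|\lambda+\gamma|$. Put $\ell:=\gamma_0-\gamma x_d$. Then $(u,q)$ solves the problem of Step 1 with data
\[
\tilde\lambda=\lambda+\gamma,\qquad\tilde f=f+\gamma u,\qquad\tilde b=b+\ell u'.
\]
The term $\gamma u'$ cancels in the combination that occurs in \eqref{E:Step1}:
\[
\tilde f+(\partial_d\tilde b,0)=f+(\partial_db,0)+(\ell\partial_du',\gamma u_d).
\]
Since $|\ell|\leq\gamma\leq\Lambda$ and $\|u_d\|\leq\|\partial_du_d\|$, the additional terms on the right of \eqref{E:Step1} are at most
\[
C\gamma\bigl(\|\nabla u\|+\|\Lambda^{1/2}u\|\bigr)\leq C\gamma^{1/2}\bigl(\|\Lambda^{1/2}\nabla u\|+\|\Lambda u\|\bigr).
\]
They are absorbed if $\gamma_*=\gamma_*(d,p,\theta)$ is small. The equation in \eqref{E:Flat} then bounds $\partial_d^2u$, which proves the lemma in this case.

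We choose $\gamma_*$ to work for both exponents $p$ and $2$. The same bound then shows that the solenoidal solution of Step 1 with data $(\tilde\lambda,\tilde f,\tilde b)$ depends contractively on $u\in\{u\in\mathcal X^1\mid u_d|_{\partial S}=0\}$. So \eqref{E:Flat} has a solenoidal solution for all $f$ and $b$ when $\gamma\leq\gamma_*$.

\emph{Step 3: $\gamma>\gamma_*$.} Now $\Lambda\simeq1+|\lambda|$. We call \eqref{E:Flat} with the coefficients $\gamma_i^*:=\gamma_*\gamma_i/\gamma$ the reference problem. Step 2 applies to it with a weight comparable to $\Lambda$. Let $\ell_*$ be affine with $\ell_*(0)=\gamma_0-\gamma_0^*$ and $\ell_*(1)=\gamma_1^*-\gamma_1$. Let $w$ be the solenoidal solution of the reference problem with data $(0,\ell_*u')$. Then $v:=u-w$ solves the reference problem with the original $f,b,H$, so $v$ and its pressure satisfy the desired estimate. It suffices to show that $w$ also solves the reference problem with data $(0,\beta)$, where
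\begin{equation}\label{E:beta}
\|\nabla\beta\|+\|\Lambda^{1/2}\beta\|\leq C\bigl(\|\nabla^2v\|+\|\Lambda^{1/2}\nabla v\|+\|\Lambda v\|\bigr).
\end{equation}

Take the Fourier transform in $x'$ and put, for $\xi\neq0$,
\[
\mathsf w=(\mathsf w_0,\mathsf w_1):=(\hat w'(\xi,0),\hat w'(\xi,1)),\qquad\mathsf t=(\mathsf t_0,\mathsf t_1):=(-\partial_d\hat w'(\xi,0),\partial_d\hat w'(\xi,1)).
\]
Define $\mathsf v$ in the same way as $\mathsf w$. Formula \eqref{E:Refl} for $w$, with $b=\partial_dw'$, has $\hat G=(2\mathsf t_0\delta_0+2\mathsf t_1\delta_1,0)$. Expanding in a Fourier series in $x_d$, we get $\mathsf w_0\pm\mathsf w_1=N_\pm(\mathsf t_0\pm\mathsf t_1)$, where
\[
N_\pm=2\sum_{k\in Z_\pm}\frac{1}{\lambda+|\xi|^2+k^2}\Bigl(I-\frac{\xi\otimes\xi}{|\xi|^2+k^2}\Bigr),\qquad Z_+=2\pi\Z,\quad Z_-=\pi+2\pi\Z.
\]
The eigenvalues of $N_\pm$ on $\xi^\perp$ and on $\xi$ are
\[
2\sum_{k\in Z_\pm}\frac1{\lambda+|\xi|^2+k^2}\qquad\text{and}\qquad2\sum_{k\in Z_\pm}\frac{k^2}{(|\xi|^2+k^2)(\lambda+|\xi|^2+k^2)}.
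\]
All terms have arguments between $0$ and $-\arg\lambda$, and numbers $z_j$ in a sector of opening at most $\theta$ satisfy
\begin{equation}\label{E:Sector}
\Bigl|\sum z_j\Bigr|\geq\cos(\theta/2)\sum|z_j|.
\end{equation}
Put $s:=|\lambda|+|\xi|^2$ and $\omega:=(1+s)^{1/2}$. In each series the moduli of the terms with $k\neq0$ add up to at most $C/\omega$, and those with $|k|\geq\omega$ to at least $c/\omega$. Hence the eigenvalue of $N_+$ on $\xi^\perp$ has modulus $\simeq1/s+1/\omega$, and the other three have modulus $\simeq1/\omega$. Every term $\nu$ satisfies $|\xi|^{|\alpha|}|\partial_\xi^\alpha\nu|\leq C_\alpha|\nu|$. By \eqref{E:Sector}, so do the eigenvalues and their reciprocals.

Thus $\mathsf t=T\mathsf w$, where $T$ is a normal matrix whose eigenvalues are these reciprocals. The four corresponding orthogonal projections are smooth, homogeneous of degree zero in $\xi$, and independent of $\lambda$. Consequently
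\begin{equation}\label{E:T}
|\xi|^{|\alpha|}|\partial_\xi^\alpha T|\leq C_\alpha\omega.
\end{equation}
Let $\mathsf G:=\operatorname{diag}(\gamma_0I,\gamma_1I)$ and $\mathsf G_*:=\operatorname{diag}(\gamma_0^*I,\gamma_1^*I)$. The eigenvalues of $T$ have arguments between $0$ and $\arg\lambda$. By \eqref{E:Sector}, for any $\mathsf x=(\mathsf x_0,\mathsf x_1)$,
\begin{align*}
|(T+\mathsf G)\mathsf x\cdot\bar{\mathsf x}|&\geq c\bigl(\min\{s,\omega\}|\mathsf x_0+\mathsf x_1|^2+\omega|\mathsf x_0-\mathsf x_1|^2+\gamma_0|\mathsf x_0|^2+\gamma_1|\mathsf x_1|^2\bigr)\\
&\geq c\,\omega|\mathsf x|^2.
\end{align*}
In the last step we used $\max_i\gamma_i\geq\gamma_*/2$ and $1+\min\{s,\omega\}\geq\omega$. Hence $|(T+\mathsf G)^{-1}|\leq C/\omega$. As $\mathsf G$ does not depend on $\xi$, this and \eqref{E:T} show that
\[
\mathsf m:=\omega^{-1}(T+\mathsf G_*)\bigl\{(T+\mathsf G)^{-1}(T+\mathsf G_*)-I\bigr\}
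\]
is a Mikhlin symbol, uniformly in $\lambda,\gamma_0,\gamma_1$.

Subtracting the boundary conditions for $u$ and $v$ gives $(T+\mathsf G)\mathsf w=(\mathsf G_*-\mathsf G)\mathsf v$. It follows that $\mathsf t+\mathsf G_*\mathsf w=\omega\mathsf m\mathsf v$. Let $\mathsf V(x_d):=(\hat v'(\xi,x_d),\hat v'(\xi,1-x_d))$ and
\[
\hat\beta(\xi,x_d):=-(1-x_d)\bigl(\omega\mathsf m\mathsf V(x_d)\bigr)_0+x_d\bigl(\omega\mathsf m\mathsf V(1-x_d)\bigr)_1.
\]
Then $(-\hat\beta(\xi,0),\hat\beta(\xi,1))=\mathsf t+\mathsf G_*\mathsf w$, which is the reference boundary condition for $w$ with datum $\beta$. Finally, write $\omega=(1+|\lambda|)/\omega+\sum_j(\xi_j/\omega)\xi_j$. By (F2), the multiplier $\omega\mathsf m$ maps any $\phi$ to a function of norm at most $C(\|\Lambda^{1/2}\phi\|+\|\nabla'\phi\|)$. Since $\Lambda\geq c$, this gives $\beta\in\mathcal X^1$ and \eqref{E:beta}.
\end{proof}

\section{Uniform a priori estimates on the curved thin domain}\label{S:Apri}
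In this section $\gamma<\infty$. We consider a family of solutions $u\in W^{2,p}\cap H^2$, $q\in W^{1,p}\cap H^1$ of \eqref{E:BC} and
\begin{equation}\label{E:Shift}
(1+\lambda)u-\Delta u+\nabla q=f,\quad\dv u=0,\qquad\lambda\in\Sigma_\theta\cup\{0\}.
\end{equation}
Again $\Lambda=1+|\lambda|+\kappa$, and $E_p=E_p(u,q)$ denotes the left-hand side of \eqref{E:R2}.

\begin{lemma}\label{L:Loc}
We have
\begin{align}
E_p&\leq C(\|f\|_p+\|q\|_p+\|\nabla u\|_p+\|\Lambda u\|_p),\label{E:Loc1}\\
E_p&\leq C(\|f\|_p+\|q\|_2+\|\nabla u\|_2+\|\Lambda u\|_2)\quad\text{if }p\geq2.\label{E:Loc2}
\end{align}
\end{lemma}

\begin{proof}
Fix $y_0\in\Gamma$ and rotate so that $n(y_0)=e_d$. Let $y(x')$, $|x'|<\rho$, parametrize $\Gamma$ as a graph over its tangent plane at $y_0$. Assume $\e\leq\rho$ and put
\[
h:=\e g(y_0),\qquad\Phi(x):=\Psi\bigl(y(x'),x_d/g(y_0)\bigr),\quad0<x_d<h.
\]
Then $\Phi$ is bounded in $C^3$, $D\Phi=I+O(\rho)$, and $m\circ\Phi=e_d+O(\rho)$, uniformly in $y_0,\rho,\e$. Let
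\[
\Theta:=(\det D\Phi)(D\Phi)^{-1},\qquad\tilde u:=\Theta(u\circ\Phi),\qquad\tilde q:=q\circ\Phi.
\]
The Piola identity gives $\dv\tilde u=0$, and $\tilde u_d=0$ on the walls. Multiplying \eqref{E:Shift} by $\Theta$, we obtain
\[
|(1+\lambda)\tilde u-\Delta\tilde u+\nabla\tilde q|\leq C\rho(|\nabla^2\tilde u|+|\nabla\tilde q|)+C(|f\circ\Phi|+|\nabla\tilde u|+|\tilde u|).
\]
Define $\tilde b$ in the whole cylinder by
\[
\bigl[\Theta\{2(I-m\otimes m)D(u)m\}\circ\Phi\bigr]'=\partial_d\tilde u'+\nabla'\tilde u_d-\tilde b.
\]
It is a linear expression in $\nabla\tilde u$ and $\tilde u$ with coefficients bounded in $C^1$, and the coefficients of $\nabla\tilde u$ are $O(\rho)$. On the walls $\nabla'\tilde u_d=0$. So by \eqref{E:m}, multiplying \eqref{E:BC} by $\Theta$ gives the boundary conditions of \eqref{E:Flat} with datum $\tilde b$ and the same $\gamma_0,\gamma_1$.

Let $\chi=\chi(x')\in C_c^3(\{|x'|<\rho\})$. We apply Lemma \ref{L:Flat} to $(\chi\tilde u,\chi\tilde q)$, with $1+\lambda$ in place of $\lambda$ and $b=\chi\tilde b$. Its weight is comparable to the present $\Lambda$. To construct $H$, note that $\eta:=\dv(\chi\tilde u)=\nabla\chi\cdot\tilde u$ has integral zero. Let $\eta_0(x')$ be its average in $x_d$. Let $H'(x')$ be Bogovskii's solution of $\dv'H'=\eta_0$ on $\{|x'|<\rho\}$, extended by zero, and let $H_d:=\int_0^{x_d}(\eta-\eta_0)\,dx_d$. This $H$ is admissible.

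The errors carrying the factor $\rho$ contribute at most $C\rho E_p(\chi\tilde u,\chi\tilde q)$ plus lower order terms, with $C$ independent of $\rho$ and $\chi$. We fix $\rho$ so small that this is absorbed. Summing over a finite partition of unity on $\Gamma$, with all norms normalized by $\e^{-1}$, we get
\[
E_p\leq C\Bigl(\|f\|_p+\|q\|_p+\|\nabla u\|_p+\|\Lambda^{1/2}u\|_p+\sum_\chi\|\Lambda H\|_p\Bigr).
\]
By construction $\|\Lambda H_d\|_p\leq C\e\|\Lambda u\|_p$, and $\|\Lambda H'\|_{W^{1,r}(\R^{d-1})}\leq C\|\Lambda u\|_r$ for $r=2,p$. This proves \eqref{E:Loc1}.

For $p\geq2$, Ehrling's inequality on the ball gives
\[
\|\Lambda H\|_p\leq(\delta+C\e)\|\Lambda u\|_p+C_\delta\|\Lambda u\|_2.
\]
We also apply \eqref{E:Ehr} to $q$, $\nabla u$, and $\Lambda^{1/2}u$. For small $\delta$ and $\e$ the resulting term $C(\delta+\e)E_p$ is absorbed, and \eqref{E:Loc2} follows.
\end{proof}

Put $q_0:=M(\zeta(z/\e)q)$, and normalize the pressure by $\int_\Gamma q_0=0$.

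\begin{lemma}\label{L:Pres}
We have $\|q\|_p\leq C(\|f\|_p+\|\Lambda u\|_p+\|\Lambda^{1/2}\nabla u\|_p+\e\|\nabla q\|_p)$.
\end{lemma}

\begin{proof}
Clearly $\|q-q_0\|_p\leq C\e\|\nabla q\|_p$. For a family $\eta\in L^{p'}(\Gamma)$ of mean zero, let $\phi:=\mathcal E(\nabla_\Gamma\Delta_\Gamma^{-1}\eta)$. Testing \eqref{E:Shift} with $\phi$ gives
\[
\int_\Gamma q_0\bar\eta=(q,\dv\phi)=((1+\lambda)u-f,\phi)+a(u,\phi).
\]
By \eqref{E:Form}, \eqref{E:Lift}, and elliptic regularity on $\Gamma$, the right-hand side is bounded by
\[
C\bigl(\|f\|_p+\|\Lambda u\|_p+(1+\kappa)^{1/2}[u]_p\bigr)\|\eta\|_{L^{p'}(\Gamma)}.
\]
Since $1+\kappa\leq\Lambda$, the claim follows by duality.
\end{proof}

\begin{lemma}\label{L:Apri}
We have $E_p\leq C(\|f\|_p+\|\Lambda u\|_p)$.
\end{lemma}

\begin{proof}
For $R\geq1$, the pair $(u,q)$ also solves \eqref{E:Shift} with $R\Lambda$ in place of $\lambda$ and $f+(R\Lambda-\lambda)u$ in place of $f$. The new weight lies between $R\Lambda$ and $2R\Lambda$. Hence \eqref{E:Loc1} gives
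\[
R^{1/2}\|\Lambda^{1/2}\nabla u\|_p+\|\nabla^2u\|_p+\|\nabla q\|_p\leq C(\|f\|_p+R\|\Lambda u\|_p+\|q\|_p+\|\nabla u\|_p)
\]
with $C$ independent of $R$. Insert Lemma \ref{L:Pres} for the original equation. Then fix $R$ large and take $\e$ small to absorb the terms with $\nabla u$ and $\nabla q$.
\end{proof}

\section{Proofs of the main results}\label{S:Proof}

\subsection{Proof of Theorem \ref{T:Res}}
We first show that families of solutions of \eqref{E:Shift} and \eqref{E:BC} satisfy
\begin{equation}\label{E:Main}
E_p\leq C\|f\|_p.
\end{equation}
Let $\gamma<\infty$ and $f\in L^p\cap L^2$. By (F1), $u=(1+\lambda+A)^{-1}\PP f$ has the regularity required in Section \ref{S:Apri}. The spectral theorem and \eqref{E:Coer} give $\|\Lambda u\|_2\leq C\|f\|_2$. Lemmas \ref{L:Apri} and \ref{L:Pres} then yield $E_2+\|q\|_2\leq C\|f\|_2$. For $p\geq2$ we have $\|f\|_2\leq C\|f\|_p$, so \eqref{E:Loc2} gives \eqref{E:Main}. For $p<2$, the adjoint of $f\mapsto\Lambda u$ is the same map with $\bar\lambda$. Thus $\|\Lambda u\|_p\leq C\|f\|_p$, and Lemma \ref{L:Apri} gives \eqref{E:Main} again.

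If some $\gamma_i$ is infinite, replace it by finite values tending to infinity, with $\e$ fixed. Eventually $\kappa=\e^{-2}$, and the solutions are bounded in $W^{2,p}\cap H^2$. A weak limit vanishes on $\Gamma^i_\e$ by \eqref{E:BC}, solves the limit problem, and satisfies \eqref{E:Main}.

For $p\geq2$, both \eqref{E:Shift} and \eqref{E:Res} with $\lambda\in\Sigma_\theta$ are uniquely solvable by (F1). For $p<2$, uniqueness follows by testing with $W^{2,p'}$ solutions of the adjoint problem. Density now extends the solvability of \eqref{E:Shift} and the bound \eqref{E:Main} to all $f\in L^p$. Replacing $f$ by $f+u$ gives \eqref{E:R2}.

For $p\geq2$, \eqref{E:Ehr} improves \eqref{E:R2} to
\begin{equation}\label{E:R3}
E_p\leq C(\|f\|_p+\|u\|_2).
\end{equation}
Apply this to the family $(\sigma u,\sigma q)$, where $\sigma:=\min\{1,|\lambda|+\kappa\}$. We have $\|\sigma u\|_2\leq C\|f\|_2$ by \eqref{E:Coer}, and $\Lambda\sigma\geq|\lambda|+\kappa$. This proves \eqref{E:R1}. Duality and density give \eqref{E:R1} and existence for $p<2$. Finally, $\lambda(\lambda+A)^{-1}\PP f\to\PP f$ in $L^2$ as $\lambda\to+\infty$, so \eqref{E:R1} and Fatou's lemma bound $\PP$ on $L^p$. \qed

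\subsection{Proof of Theorem \ref{T:Norm}}
The equivalence \eqref{E:N2} follows from \eqref{E:R2} with $\lambda=0$ and the bound for $\PP$. Put $B:=1+A$.

\emph{The functional calculus.} Let $L:=1+\kappa-\Delta_N$, where the Neumann Laplacian $\Delta_N$ of $\Omega_\e$ acts on each component. Then $\|L^{1/2}v\|_2\simeq[v]_2$. Set
\[
\psi(s):=\frac{3s}{(1+s)(4+s)},\qquad\psi_j(s):=\psi(4^{-j}s),\qquad D_j:=\psi_j^{1/2}(L),\quad j\in\Z.
\]
The sum $\sum_j\psi_j$ telescopes to $1$, and $\psi_j(s)\leq C\min\{4^{-j}s,4^j/s\}$ for $s>0$. We claim that
\begin{equation}\label{E:AO}
\|\psi_j^{1/2}(B)\PP D_k\|_{L^2\to L^2}\leq C2^{-|j-k|/2}.
\end{equation}
For $k\geq j$, \eqref{E:Coer} bounds the norm of the adjoint by
\[
C2^{-k}\|L^{1/2}\psi_j^{1/2}(B)\PP\|\leq C2^{-k}\|B^{1/2}\psi_j^{1/2}(B)\PP\|\leq C2^{j-k}.
\]
Let $k<j$, $\delta:=2^{-j}$, $\|f\|_2=1$, and $v:=\PP D_kf$. Then $\|v\|_2\leq C$, and $[v]_2\leq C2^k$ by \eqref{E:PH1}. For every $w\in V$,
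\[
\|\psi_j^{1/2}(B)v\|_2\leq C\bigl(\|v-w\|_2+\delta\|B^{1/2}w\|_2\bigr).
\]
If $\e\gamma\leq1$, take $w=v$ and use \eqref{E:Form}. Otherwise $\kappa=\e^{-2}$, so $\|v\|_2\leq C\e2^k$. In that case take $w=0$ if $\delta>\e/2$, and take $w=v_\delta$ from Lemma \ref{L:Layer} if $\delta\leq\e/2$. Each choice gives the bound $C(\delta2^k)^{1/2}$, which proves \eqref{E:AO}.

For $p=2$, \eqref{E:Hinf} is the spectral theorem. Otherwise choose $r\in(1,\infty)$ with $p$ strictly between $2$ and $r$. By (F5), finite sums $\sum\pm D_j$ are uniformly bounded on $L^r$. So (F2) and Khintchine's inequality give
\begin{equation}\label{E:Sq}
\Bigl\|\Bigl(\sum_{i,j}|D_jf_i|^2\Bigr)^{1/2}\Bigr\|_r\leq C\Bigl\|\Bigl(\sum_i|f_i|^2\Bigr)^{1/2}\Bigr\|_r,
\end{equation}
and likewise for the exponents $p$ and $p'$. Let $|F|\leq1$ and
\[
T_j:=(F\psi_j)(B)\PP=\frac1{2\pi i}\int_{\partial\Sigma_{\theta/2}}F(4^js)\psi(s)\,4^js(4^js-B)^{-1}\PP\,\frac{ds}s.
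\]
By \eqref{E:Main} for families, $(f_j)\mapsto(T_jf_j)$ is bounded on $L^r(\ell^2)$. Hence, for $k,l\in\Z$, the map $(f_j)\mapsto(D_{j+l}T_jD_{j+k}f_j)$ has norm at most $C$ on $L^r(\ell^2)$. By \eqref{E:AO}, its norm on $L^2(\ell^2)$ is at most $C2^{-(|k|+|l|)/2}$. Interpolation gives the bound $C2^{-c(|k|+|l|)}$ on $L^p(\ell^2)$. For bounded $f,\phi$ and any finite range of $j$, we conclude from $\sum D_k^2=I$ and \eqref{E:Sq} that
\[
\Bigl|\sum_j(T_jf,\phi)\Bigr|=\Bigl|\sum_{k,l}\sum_j(D_{j+l}T_jD_{j+k}D_{j+k}f,D_{j+l}\phi)\Bigr|\leq C\|f\|_p\|\phi\|_{p'}.
\]
Since $\sum_jT_j=F(B)\PP$ strongly in $L^2$, this proves \eqref{E:Hinf}.

\emph{The square root.} By (F4) we may replace the right-hand side of \eqref{E:N1} by $\|B^{1/2}u\|_p$. By density we may take $u\in D(A)$. From \eqref{E:Main} and (F4),
\begin{equation}\label{E:Low}
(1+\kappa)^{1/2}\|u\|_p\leq C\|B^{1/2}u\|_p.
\end{equation}
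Let $U:=\e^{-2}+B$. By \eqref{E:Main} we have $\|u\|_{2,p}\leq C\|Bu\|_p$ and $\e^{-2}\|u\|_p+\|\partial_z^2u\|_p\leq C\|Uu\|_p$. By \eqref{E:Hinf}, $B^{is}$ and $U^{is}$ have norms at most $Ce^{|s|}$ for $s\in\R$. We can therefore use complex interpolation, with $[L^p,W^{2,p}]_{1/2}=W^{1,p}$, in the variable $y\in\Gamma$ for $B$ and in the variable $z/\e\in(0,1)$ for $U$. This yields
\begin{equation}\label{E:Int}
\|\nabla_yu\|_p\leq C\|B^{1/2}u\|_p,\qquad\|\partial_zu\|_p\leq C\|U^{1/2}u\|_p.
\end{equation}
It remains to bound $\partial_zu$ by $B^{1/2}u$. Let $\delta_0\in(0,1)$ be a small constant. If $\e\gamma\geq\delta_0$, then $\kappa\geq\delta_0\e^{-2}$, and (F4), \eqref{E:Low}, and \eqref{E:Int} suffice.

Let $\e\gamma<\delta_0$ and put $v:=\e^{-2}U^{-1}u$. By \eqref{E:Hinf},
\[
\|U^{1/2}(u-v)\|_p+\|B^{1/2}v\|_p+\e\|Bv\|_p\leq C\|B^{1/2}u\|_p.
\]
So \eqref{E:Int} controls $\partial_z(u-v)$ and $\nabla_yv$. On $\Gamma_\e^0$, the condition \eqref{E:BC} determines the tangential part of the normal derivative of $v$, and $\dv v=0$ determines its normal part. Hence $|\partial_zv|\leq C(|\nabla_yv|+\gamma|v|)$ there, and \eqref{E:Tr} gives
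\[
\|\partial_zv\|_p\leq C\bigl(\|\nabla_yv\|_p+\gamma\|v\|_p+\e\|v\|_{2,p}+\e\gamma\|\partial_zv\|_p\bigr).
\]
We choose $\delta_0$ so that the last term is absorbed. Since $\gamma\leq\kappa^{1/2}$, the other terms are at most $C\|B^{1/2}u\|_p$. This proves \eqref{E:N1}.

For the reverse inequality, let $\phi$ belong to the domain of $A$ in $L^{p'}_\sigma$. By \eqref{E:Form} and \eqref{E:N1} for $p'$,
\[
|(B^{1/2}u,B^{1/2}\phi)|=|a(u,\phi)+(u,\phi)|\leq C[u]_p\|B^{1/2}\phi\|_{p'}.
\]
The fields $B^{1/2}\phi$ are dense in $L^{p'}_\sigma$ and $\PP$ is uniformly bounded. Therefore $\|B^{1/2}u\|_p\leq C[u]_p$. \qed

\begin{remark}
A bound on $\e\gamma_i$ for finite $\gamma_i$ is necessary for the reverse inequality, already when $p=2$. Take $u=\mathcal T(\ell(z)v,0)$, where $v\neq0$ is a fixed solenoidal field and $\ell$ is affine, equal to one on $\Gamma^i_\e$ and to zero on the other wall. Then $a(u,u)\geq c\gamma_i/\e$, whereas $[u]_2^2\leq C\e^{-2}$.
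\end{remark}

\subsection{Proof of Theorem \ref{T:Spec}}\label{SS:Spec}
\emph{Lower bounds.} By \eqref{E:Coer}, $\mu_1\geq c\kappa$. Suppose that $\mu_{k_g+1}\to0$ along a sequence of parameters with $\e\to0$. For $j\leq k_g+1$ we then have $\|D(\varphi_j)\|_2\to0$ and $\|\varphi_j\|_{1,2}\leq C$. Along a subsequence, $M\varphi_j\to v_j$ weakly in $H^1(\Gamma)$ and strongly in $L^2(\Gamma)$. Since $\|\varphi_j-M\varphi_j\|_2\leq C\e$, we get $\int_\Gamma g\,v_i\cdot v_j=\delta_{ij}$.

By \eqref{E:Tr}, $\|\varphi_j\cdot m\|_2\leq C\e$, so $v_j$ is tangential. The chain rule gives $D_\Gamma(M\varphi_j)=P\,M(D(\varphi_j))P+O(\e)$ in $L^2(\Gamma)$. Hence $D_\Gamma(v_j)=0$, and in particular $\dv_\Gamma v_j=0$. Passing to the limit in $(\varphi_j,\nabla\eta)=0$ for $\eta\in C^1(\Gamma)$ gives $\dv_\Gamma(gv_j)=0$. Thus $\mathcal K_g(\Gamma)$ contains $k_g+1$ independent fields, a contradiction. So $\mu_{k_g+1}\geq c(1+\kappa)$.

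\emph{Upper bounds.} Let $v$ range over a fixed $(k_g+1)$-dimensional space of solenoidal $C^2$ fields on $\Gamma$. Then $\mathcal Ev\in V$. The min-max principle with \eqref{E:Form} and \eqref{E:Lift} gives $\mu_{k_g+1}\leq C(1+\kappa)$. It remains to bound $\mu_{k_g}$ when $k_g\geq1$ and $\e\gamma\leq1$.

For $v\in\mathcal K_g(\Gamma)$ of unit norm, consider the extension from \cite{LM},
\[
v^\e:=\mathcal T(Jv,0)=(I-rW)v+\e(v\cdot\nabla_\Gamma g_0)n.
\]
We have $\nabla v^\e=\nabla_\Gamma v-n\otimes Wv+O(\e)$ and $\nabla_\Gamma v=P(\nabla_\Gamma v)P+Wv\otimes n$. Thus $D(v^\e)=O(\e)$. To make the field solenoidal, set
\[
X':=(J-MJ+g)v,\qquad X_z:=-\int_0^z\dv_\Gamma X'\,dz,\qquad u:=\mathcal TX.
\]
Since $MX'=gv$ is solenoidal, $X_z$ vanishes on both walls and $u\in V$. The bound $\|J(\cdot,z)-g\|_{C^2(\Gamma)}\leq C\e$ shows that $X-(Jv,0)$ is $O(\e)$ in $C^1$. Hence $u-v^\e$ is $O(\e)$ in $C^1$, so that $a(u,u)\leq C(\e^2+\gamma/\e)$ and $\|u\|_2\simeq1$. As $u$ depends linearly on $v$, min-max completes the proof of \eqref{E:Eig}.

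\emph{Proof of \eqref{E:Hom}.} By Theorem \ref{T:Norm} and (F4), applied to the part of $A$ orthogonal to $\varphi_1,\dots,\varphi_l$, it suffices to prove on this subspace that
\begin{equation}\label{E:Inv}
\|u\|_p\leq C(1+\mu_{l+1}^{-1})\|Au\|_p.
\end{equation}
For $p\geq2$ this follows from \eqref{E:R3} with $\lambda=0$ and $\|u\|_2\leq\mu_{l+1}^{-1}\|Au\|_2$. For $\kappa\geq1$ it follows from \eqref{E:R1} as $\lambda\to0$.

Let $p<2$ and $\kappa<1$. For $j\leq l$ we have $\mu_j\leq C$, so \eqref{E:N2} and \eqref{E:Ehr} give $\|\varphi_j\|_{p'}\leq C$. Given $\phi\in L^{p'}$, let $v$ be the solution of $Av=\PP\phi-\sum_{j\leq l}(\phi,\varphi_j)\varphi_j$ orthogonal to $\varphi_1,\dots,\varphi_l$. By \eqref{E:Inv} for $p'$, $\|v\|_{p'}\leq C(1+\mu_{l+1}^{-1})\|\phi\|_{p'}$. Since $(u,\phi)=(Au,v)$, we obtain \eqref{E:Inv}. \qed

\subsection{Proof of Theorem \ref{T:Diff}}\label{SS:Diff}
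\emph{Upper bound.} For $u\in W^{1,p}\cap L^p_\sigma$ put
\[
\ell:=-\gamma_0+\gamma z/\e,\qquad Y:=2(u\cdot\nabla)m-\ell u,\qquad\mathcal Lu:=\sum_i\partial_i(m_iY-Y_im).
\]
The field $Y$ is tangent to $\Gamma_\e$, and $m_iY_j-Y_im_j$ is antisymmetric. Thus, for real $\phi\in C^2(\overline\Omega_\e)$,
\begin{equation}\label{E:Bdry}
\int_{\Omega_\e}\mathcal Lu\cdot\nabla\phi=\sum_{i=0,1}\int_{\Gamma^i_\e}\{2(u\cdot\nabla)n_\e-\gamma_iu\}\cdot\nabla\phi.
\end{equation}
If $u\in D(A)$, then $\Delta u_j=\sum_k\partial_k(\partial_ku_j-\partial_ju_k)$. Moreover, \eqref{E:BC} and the symmetry of the second fundamental form give $(\nabla u^T-\nabla u)n_\e=2(u\cdot\nabla)n_\e-\gamma_iu$ on $\Gamma^i_\e$. So \eqref{E:Bdry} also holds with $\Delta u$ in place of $\mathcal Lu$, and
\[
Au+\Delta u=\QQ\Delta u=\QQ\mathcal Lu.
\]
Since $\nabla\ell=(\gamma/\e)|\nabla z|m$ and $|\ell|\leq\gamma$,
\[
\mathcal Lu=-\frac\gamma\e|\nabla z|\{u-(u\cdot m)m\}+O\bigl((1+\gamma)(|u|+|\nabla u|)\bigr).
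\]
By \eqref{E:Tr}, $\|u\cdot m\|_p\leq C\e\|u\|_{1,p}$. With \eqref{E:m} and the uniform bound for $\QQ$ we arrive at
\begin{equation}\label{E:Exp}
\Bigl\|\QQ\mathcal Lu+\frac\gamma\e\QQ(u/g)\Bigr\|_p\leq C(1+\gamma)\|u\|_{1,p},\qquad u\in W^{1,p}\cap L^p_\sigma.
\end{equation}
This gives both upper bounds, because $\QQ(u/g)=0$ for constant $g$.

\emph{Lower bound.} We first show that
\begin{equation}\label{E:Ext}
\|\QQ\mathcal Lu\|_p\leq K\|u\|_{1,p}\quad\text{for all }u\in W^{2,p}\cap L^p_\sigma.
\end{equation}
Fix $\e$. By the trace theorem there is $w\in W^{2,p}\cap W_0^{1,p}$ with normal derivative $-2P_\e D(u)n_\e-\gamma_iu$ on $\Gamma_\e^i$. This derivative is tangential, so $\dv w=0$ on $\Gamma_\e$. Cutting $w$ off at distance $\delta$ from $\Gamma_\e$ gives fields $w_\delta$ with the same properties, and $w_\delta\to0$ in $W^{1,p}$. By (F3) we can make $w_\delta$ solenoidal by subtracting a field in $W_0^{2,p}$ that tends to zero in $W^{1,p}$. Then $u+w_\delta\in D(A)$, and \eqref{E:Ext} follows as $\delta\to0$.

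Choose a wall with $\gamma_i\geq\gamma/2$ and a point $x_*$ on it, in a chart from the proof of Lemma \ref{L:Loc}. Fix a real $\psi\in C_c^\infty(\R^d)$ with $\psi(\cdot,0)\not\equiv0$, and put
\[
Z:=\bigl(\partial_d(x_d\partial_1\psi),0,\dots,0,-x_d\partial_1^2\psi\bigr).
\]
For $\delta\ll\e$ define $u$ and $\phi$ by $\tilde u=Z((x-x_*)/\delta)$ and $\phi\circ\Phi=\psi((x-x_*)/\delta)$. Then $u\in W^{2,p}\cap L^p_\sigma$ and $\|u\|_{1,p}\|\nabla\phi\|_{p'}\leq C\e^{-1}\delta^{d-2}$. On the wall, $u\cdot\nabla\phi=(\delta\det D\Phi)^{-1}|\partial_1\psi|^2$. Hence \eqref{E:Bdry} gives
\[
|(\QQ\mathcal Lu,\nabla\phi)|\geq(c\gamma-C)\e^{-1}\delta^{d-2}.
\]
Thus $K\geq c\gamma-C$, which settles the case of constant $g$.

If $g$ is not constant, fix a solenoidal $C^2$ field $v$ on $\Gamma$ with $v\cdot\nabla_\Gamma g\not\equiv0$. Since $\dv_\Gamma(v/g)\not\equiv0$, there is a real $\eta\in C^2(\Gamma)$ with $\int_\Gamma g^{-1}v\cdot\nabla_\Gamma\eta=1$. The field $u:=\mathcal T(v,0)$ satisfies $\|u\|_{1,p}\leq C$ and $(u/g,\nabla\eta)=1$. Hence $\|\QQ(u/g)\|_p\geq c$. By \eqref{E:Exp} and \eqref{E:Ext}, $K\geq c\gamma/\e-C(1+\gamma)$. For small $\e$ this yields $1+K\geq c(1+\gamma/\e)$. \qed

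\end{document}
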